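\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bs}{\mathbf{s}}

\begin{document}
\begin{center}
\textbf{GALOIS ACTION, DEGREE AND VALUATION\\ OF THE SCHUR ELEMENTS OF CYCLOTOMIC HECKE ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
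\end{center}

\noindent ABSTRACT. Chlouveraki proved by computer that the valuation and the degree of the Schur elements (functions $a$ and $A$) are constant on the Rouquier blocks of the cyclotomic Hecke algebras of the exceptional complex reflection groups. We give a short proof which applies to all complex reflection groups at once and requires no knowledge of the Schur elements or of the blocks. It rests on the Galois action on the profinite braid group. The same argument shows that the defect is a block invariant, as conjectured by Chlouveraki and Jacon.

\section*{Introduction}

Lusztig divided the irreducible characters of a Weyl group into families, and attached to each character two integers $a$ and $A$ which depend only on its family (cf.\ \cite{Lu}). By the work of Gyoja \cite{Gy} and Rouquier \cite{Rou}, the families are the blocks of the Iwahori--Hecke algebra over a certain localization of its ring of definition. These ``Rouquier blocks'' make sense for any cyclotomic Hecke algebra of a complex reflection group. So do $a$ and $A$, defined as the valuation and the degree of the Schur elements.

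The constancy of $a$ and $A$ on the Rouquier blocks has been established one class of groups at a time. Brou\'e and Kim \cite{BK} and Chlouveraki \cite{Ch2}, \cite{Ch3} treated the infinite series. Malle and Rouquier \cite{MaRo} treated the spetsial algebras of the spetsial exceptional groups. Chlouveraki \cite{Ch1} then obtained the result for every cyclotomic Hecke algebra of every exceptional group. Her proof, the only one known to us, uses the tables of generic Schur elements, the theory of essential hyperplanes and the list of blocks attached to each of these hyperplanes (cf.\ \cite{Ch4}). GAP programs check the statement on these data for seventeen groups, and Clifford theory gives the others.

Here we replace all of this by one argument. Let $s_\chi(y)$ be the Schur element of a character $\chi$, and $e_\chi$ its central idempotent. We show (theorem \ref{key}) that, for suitable integers $\ell>1$, the central element
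$$z_\ell=\sum_\chi \frac{s_\chi(y^\ell)}{s_\chi(y)}\,e_\chi$$
is integral at any prescribed prime ideal. The reason is that Galois automorphisms raise the monodromy generators of the braid group to powers, up to conjugation, so that the substitution $y\mapsto y^\ell$ lifts to the completed Hecke algebra. Now $s_\chi(y^\ell)/s_\chi(y)$ has valuation $(\ell-1)a_\chi$ and degree $(\ell-1)A_\chi$. The main result (theorem \ref{main}) follows on comparing the central characters at $z_\ell$ modulo a prime. The factorization of the Schur elements into cyclotomic polynomials, which was previously read off from the tables, is proved along the way.

The model for this argument is the proof that the sum $a+A$ is constant on the blocks (\cite{BK}, Prop.\ 2.9). It relies on the fact that the effect of complex conjugation and of $y\mapsto y^{-1}$ on the Schur elements is measured by a central element, the full twist (\cite{BMM}, Lemma 2.7). We use other Galois automorphisms in place of complex conjugation. Their action on monodromy generators is the classical ``branch cycle argument'' (cf.\ \cite{Fr}), discussed for complex braid groups by Marin \cite{Mar} and by Callegaro, Gaiffi and Lochak \cite{CGL}. The idea of producing roots of unity from this action goes back to Grothendieck (\cite{ST}, Appendix), and Esnault and Kerz \cite{EK} have applied it to families of local systems. We have not found its application to Schur elements in the literature.

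About Hecke algebras, we use only the three properties (H1)--(H3) of section 2. They are part of the setting of \cite{Ch1}, where they serve to define the Schur elements. The only other substantial result that we quote is Riemann's existence theorem. It enters through the branch cycle argument, whose proof is recalled in the Appendix.

\section{Generalities on blocks}

Let $\cO$ be a Noetherian, integrally closed domain of characteristic $0$, and $L$ its field of fractions. Let $E$ be an $\cO$-algebra, free of finite rank, such that $LE:=L\otimes_\cO E$ is split semisimple. For $\chi\in\Irr(LE)$, we write $e_\chi$ for the central primitive idempotent and $\omega_\chi$ for the central character. Since $\cO$ is integrally closed, $\chi(E)$ and $\omega_\chi(Z(E))$ are contained in $\cO$. The \emph{blocks} of $E$ are the minimal non-empty subsets $S$ of $\Irr(LE)$ such that $\sum_{\chi\in S}e_\chi\in E$. They form a partition of $\Irr(LE)$.

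If $\fP$ is a maximal ideal of $\cO$, we say that $\chi$ and $\psi$ are \emph{$\fP$-linked} when $\omega_\chi(z)\equiv\omega_\psi(z) \bmod \fP$ for all $z\in Z(E)$. The following lemma is standard.

\begin{lemma}\label{linked}
A function $\kappa$ on $\Irr(LE)$ is constant on the blocks of $E$ provided that $\kappa(\chi)=\kappa(\psi)$ whenever $\chi$ and $\psi$ are $\fP$-linked for some $\fP$.
\end{lemma}

\begin{proof}
Let $S$ be a fibre of $\kappa$, let $\chi\in S$ and $\psi\notin S$. The ideal $(\omega_\chi-\omega_\psi)(Z(E))$ of $\cO$ lies in no maximal ideal, so it contains $1$. After subtracting a scalar, we obtain $z_{\chi,\psi}\in Z(E)$ on which $\omega_\chi$ is $1$ and $\omega_\psi$ is $0$. Evaluating the central characters, we see that
$$\sum_{\chi\in S}e_\chi=1-\prod_{\chi\in S}\Big(1-\prod_{\psi\notin S}z_{\chi,\psi}\Big)\in E.$$
Thus $S$ is a union of blocks.
\end{proof}

Suppose now that $E$ has a symmetrizing form $t$. This is a linear form with $t(hh')=t(h'h)$, such that $z\mapsto(h\mapsto t(zh))$ is a bijection $E\to\mathrm{Hom}_\cO(E,\cO)$. The \emph{Schur elements} $s_\chi\in L^\times$ are defined by $t=\sum_\chi \chi/s_\chi$ (cf.\ \cite{GP}, Thm.\ 7.2.6). The element $s_\chi e_\chi$ represents the linear form $\chi$, and hence
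\begin{equation}\label{se}
s_\chi e_\chi\in Z(E)\quad\text{and}\quad s_\chi\in\cO.
\end{equation}

\begin{lemma}\label{semilinear}
Let $\cO'$ be a domain containing $\cO$, and $f$ an automorphism of $\cO'$. Suppose that the ring $\cO'E$ has an automorphism $F$ such that $F(ch)=f(c)F(h)$ for all $c\in\cO'$ and $h\in\cO'E$. Then, for some $k\geq1$,
$$\sum_{\chi}\frac{f^k(s_\chi)}{s_\chi}\,e_\chi\in\cO'E.$$
\end{lemma}

\begin{proof}
Extend $f$ to the field of fractions $Q$ of $\cO'$, and $F$ to $QE$. Then $F$ permutes the $e_\chi$. Replacing $(f,F)$ by a power $(f^k,F^k)$, we may assume that it fixes each of them. Now $f\circ\chi\circ F^{-1}$ is a $Q$-linear trace function, which is supported on the matrix algebra $QEe_\chi$ and takes the value $\chi(1)$ at $e_\chi$. So it equals $\chi$. Consequently the symmetrizing form $t':=f\circ t\circ F^{-1}$ of $\cO'E$ is given by
$$t'=\sum_\chi \chi/f(s_\chi).$$
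As $t'$ is symmetrizing, there exists $z\in\cO'E$ with $t(h)=t'(zh)$ for all $h$. The unique element of $QE$ with this property is $\sum_\chi (f(s_\chi)/s_\chi)\,e_\chi$.
\end{proof}

\section{Cyclotomic Hecke algebras}

Set $\zeta_d:=\exp(2\pi i/d)$. Let $W\subset\mathrm{GL}(V)$ be a complex reflection group, where $V$ is a vector space over the field of definition $K$ of $W$. We have $K\subseteq\mathbb{Q}(\zeta_{|W|})$. Let $\mathcal{M}$ be the complement of the reflecting hyperplanes in $\C\otimes_KV$, and $B:=\pi_1(\mathcal{M}/W)$ the braid group.

Let $\cC$ be an orbit of reflecting hyperplanes and $H\in\cC$. The pointwise stabilizer $W_H$ is cyclic, its order $e_\cC$ divides $|W|$, and $\zeta_{e_\cC}\in K$. Choose $v\in H$ lying on no other reflecting hyperplane, and an eigenvector $v'\in V\setminus H$ of $W_H$. For small $\varepsilon>0$, the path
\begin{equation}\label{loop}
\theta\mapsto v+\varepsilon\exp(2\pi i\theta/e_\cC)\,v'\qquad(0\leq\theta\leq1)
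\end{equation}
projects to a loop in $\mathcal{M}/W$. Its free homotopy class is a conjugacy class of $B$ which depends only on $\cC$. The elements of this class are the \emph{monodromy generators} attached to $\cC$ (cf.\ \cite{BMR}, \S2).

Let $\Z_K$ be the ring of integers of $K$, and $\Lambda:=\Z_K[y,y^{-1}]$. Given integers $m_{\cC,j}$ $(0\leq j<e_\cC)$, we set
$$u_{\cC,j}:=\zeta_{e_\cC}^{\,j}\,y^{m_{\cC,j}}.$$
We denote by $\cH$ the quotient of the group algebra $\Lambda B$ by the relations
\begin{equation}\label{hecke}
\prod_{j=0}^{e_\cC-1}(\bs-u_{\cC,j})=0,
\end{equation}
one for each orbit $\cC$ and each monodromy generator $\bs$ attached to $\cC$. Throughout, we assume that
\begin{itemize}
\item[(H1)] $\cH$ is a free $\Lambda$-module of rank $|W|$;
\item[(H2)] $\cH$ is equipped with a symmetrizing form $t$;
\item[(H3)] $K(y)\cH$ is split semisimple.
\end{itemize}

The \emph{cyclotomic Hecke algebra} $\cH_\phi$ of \cite{Ch1}, attached to a cyclotomic specialization $\phi:v_{\cC,j}\mapsto y^{n_{\cC,j}}$, is the algebra $\cH$ with $m_{\cC,j}=|\mu(K)|\,n_{\cC,j}$. Here $\mu(K)$ is the group of roots of unity of $K$. For this algebra, (H1) and (H2) are standing assumptions in \cite{Ch1}, and they are now known for every $W$ (see \cite{CCPP} and the references there). Property (H3) follows from a theorem of Malle (\cite{Ma}, 5.2; see \cite{Ch4}, \S4.3). We never need $t$ to be the canonical form.

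We identify $\Irr(K(y)\cH)$ with $\Irr(W)$ through $y\mapsto1$. By \eqref{se}, the Schur elements $s_\chi(y)$ are non-zero elements of $\Lambda$.

\section{Galois action and Schur elements}

Let $\widehat B$ be the profinite completion of $B$. The following classical fact is proved in the Appendix.

\begin{proposition}\label{galois}
Let $\lambda\in\widehat\Z^\times$ with $\lambda\equiv1\bmod|W|$. There exists a continuous automorphism $\gamma$ of $\widehat B$ such that, for every monodromy generator $\bs$, the elements $\gamma(\bs)$ and $\bs^\lambda$ are conjugate in $\widehat B$.
\end{proposition}

For every integer $\ell\geq1$, we consider the central element
$$z_\ell:=\sum_{\chi\in\Irr(W)}\frac{s_\chi(y^\ell)}{s_\chi(y)}\,e_\chi\;\in\;K(y)\cH.$$

\begin{example}
{\small Let $W$ be cyclic of order $e$, so that $\cH=\Lambda[\bs]/\prod_j(\bs-u_j)$. For the canonical form, the character $\bs\mapsto u_i$ has Schur element $\prod_{j\neq i}(1-u_i/u_j)$. If $\ell\equiv1\bmod e$, then
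$$z_\ell=\frac1\ell\prod_{j=0}^{e-1}\big(1+\bs/u_j+\cdots+(\bs/u_j)^{\ell-1}\big).$$
The only denominator is $\ell$.}
\end{example}

\begin{theorem}\label{key}
Let $\fq$ be a prime ideal of $\Lambda$ and $n\geq1$ an integer. There exists an integer $\ell>1$ such that $\ell\equiv1\bmod n$ and $z_\ell\in\Lambda_\fq\cH$.
\end{theorem}

\begin{proof}
Choose a maximal ideal $\fm\supseteq\fq$. The field $\Lambda/\fm$ is finite, say of characteristic $p$. The $\fm$-adic completion $\widehat\Lambda$ of $\Lambda$ is a regular local ring, hence a domain. Set $\widehat\cH:=\widehat\Lambda\otimes_\Lambda\cH$. By (H1), the group $\widehat\cH^\times$ is the inverse limit of the finite groups $G_i:=(\cH/\fm^i\cH)^\times$. So the natural map $B\to\widehat\cH^\times$ extends to a continuous homomorphism $\rho:\widehat B\to\widehat\cH^\times$. Put
$$N:=np\,|W|\,|G_1|\quad\text{and}\quad\ell:=N+1.$$
The kernel of $G_i\to G_1$ is a $p$-group, so every prime divisor of $|G_i|$ divides $N$.

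\medskip\noindent\textbf{Step 1: an automorphism of $\widehat\Lambda$.}
Let $f$ be the $\Z_K$-algebra endomorphism $y\mapsto y^\ell$ of $\Lambda$. Since $e_\cC$ divides $N$, we have $f(u_{\cC,j})=u_{\cC,j}^{\,\ell}$. The order of $y$ modulo $\fm^i$ divides $|G_i|$. Taking $i=1$, we get $y^\ell\equiv y\bmod\fm$, whence $f(\fm)\subseteq\fm$. For every $i$ this order is prime to $\ell$, so $f$ induces a surjection, and thus a bijection, of the finite ring $\Lambda/\fm^i$. Hence $f$ extends to an automorphism of $\widehat\Lambda$.

\medskip\noindent\textbf{Step 2: an automorphism of $\widehat\cH$.}
Let $\lambda\in\widehat\Z^\times$ have component $\ell$ at the primes dividing $N$, and $1$ at the other primes. Then $\lambda\equiv1\bmod|W|$, and $g^\lambda=g^\ell$ for all $g\in\widehat\cH^\times$. Take $\gamma$ as in proposition \ref{galois}, and consider the ring homomorphism
$$\widehat\Lambda B\to\widehat\cH,\qquad \sum_b c_b\,b\mapsto\sum_b f(c_b)\,\rho(\gamma(b)).$$
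It sends the left-hand side of \eqref{hecke} to a conjugate of $\prod_j\big(\rho(\bs)^\ell-u_{\cC,j}^{\,\ell}\big)$. This product is a multiple of $\prod_j(\rho(\bs)-u_{\cC,j})=0$. We therefore obtain an $f$-semilinear ring endomorphism $F$ of $\widehat\cH$.

The image of $F$ is the $\widehat\Lambda$-span of $\rho(\gamma(B))$. Since $\gamma(B)$ is dense in $\widehat B$, it has the same image as $B$ in $G_1$, and this image spans $\cH/\fm\cH$. By Nakayama's lemma, $F$ is surjective. It then maps a basis of $\widehat\cH$ to a generating family of the same size, which is again a basis. So $F$ is bijective.

\medskip\noindent\textbf{Step 3: conclusion.}
By lemma \ref{semilinear}, we have $z_{\ell^k}\in\widehat\cH$ for some $k\geq1$. The coordinates of $z_{\ell^k}$ in a basis of $\cH$ thus lie in $\widehat\Lambda\cap K(y)$. This intersection is $\Lambda_\fm$, because $\widehat\Lambda$ is faithfully flat over $\Lambda_\fm$. As $\Lambda_\fm\subseteq\Lambda_\fq$, the integer $\ell^k$ has the required properties.
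\end{proof}

As a first consequence, we recover the known form of the Schur elements (cf.\ \cite{Ch4}, \S4.3).

\begin{corollary}\label{cyclotomic}
Every non-zero root of $s_\chi(y)$ is a root of unity.
\end{corollary}

\begin{proof}
Let $\alpha\in\C^\times$ be a root, and let $\fq$ be the kernel of the map $\Lambda\to\C$, $y\mapsto\alpha$. By theorem \ref{key}, there are arbitrarily large $\ell$ for which $s_\chi(y^\ell)/s_\chi(y)=\omega_\chi(z_\ell)$ lies in $\Lambda_\fq$, and so has no pole at $\alpha$. For all these $\ell$, we have $s_\chi(\alpha^\ell)=0$. Since $s_\chi$ has finitely many roots, two of the powers $\alpha^\ell$ coincide.
\end{proof}

Let $\xi_\chi\in\Z_K$ be the leading coefficient of $s_\chi$, and set
$$\tilde s_\chi:=s_\chi/\xi_\chi.$$
By corollary \ref{cyclotomic}, $\tilde s_\chi$ is a power of $y$ times a monic polynomial whose roots are roots of unity. Therefore $\tilde s_\chi$ belongs to $\Lambda$, its highest and lowest coefficients are units of $\Z_K$, and it divides in $\Lambda$ a power of some $y^n-1$.

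\section{Rouquier blocks}

\begin{definition}
The Rouquier ring $\cR$ is obtained from $\Lambda$ by inverting $y^n-1$ for all $n\geq1$. The Rouquier blocks of $\cH$ are the blocks of $\cR\cH$.
\end{definition}

Section 1 applies to $\cO=\cR$ and $E=\cR\cH$. Note that each $\tilde s_\chi$ is a unit of $\cR$.

\begin{proposition}\label{congruence}
Let $\chi\neq\psi$ be $\fP$-linked for a maximal ideal $\fP$ of $\cR$. Then $\fp:=\fP\cap\Z_K$ is a non-zero prime ideal, and
$$\tilde s_\chi\equiv\tilde s_\psi\bmod\fp\Lambda.$$
\end{proposition}

\begin{proof}
Applying $\omega_\chi-\omega_\psi$ to the element $s_\chi e_\chi$ of \eqref{se}, we find that $s_\chi\in\fP$. As $\tilde s_\chi$ is a unit, $\xi_\chi\in\fp$. So $\fp\neq0$, and $\mathbb{F}:=\Z_K/\fp$ is a finite field.

The ideal $\fq:=\fP\cap\Lambda$ contains $\fp\Lambda$. If it were larger, then $\Lambda/\fq$ would be finite, and $\fP$ would contain one of the units $y^n-1$. Hence $\fq=\fp\Lambda$ and $\Lambda/\fq=\mathbb{F}[y,y^{-1}]$.

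Theorem \ref{key} provides $\ell>1$ and $c\in\Lambda\setminus\fq$ with $cz_\ell\in Z(\cH)$. Then $\omega_\chi(cz_\ell)-\omega_\psi(cz_\ell)$ lies in $\fP\cap\Lambda=\fq$. Multiplying by $\tilde s_\chi\tilde s_\psi$ and cancelling $c$ modulo $\fq$, we obtain
$$\tilde s_\chi(y^\ell)\,\tilde s_\psi(y)\equiv\tilde s_\psi(y^\ell)\,\tilde s_\chi(y)\bmod\fq.$$
In other words, the quotient $r\in\mathbb{F}(y)$ of the reductions of $\tilde s_\chi$ and $\tilde s_\psi$ satisfies $r(y^\ell)=r(y)$. Substituting $y^\ell$ for $y$ multiplies the degree of a non-constant map $\mathbb{P}^1\to\mathbb{P}^1$ by $\ell$, so $r$ is constant. Both reductions have leading coefficient $1$, and thus $r=1$.
\end{proof}

\begin{example}
{\small Let $W$ be the Weyl group of type $G_2$, with equal parameters $q=y^2$. The four characters of its non-trivial family have Schur elements
$$6q^{-1}(q^2-q+1),\qquad 2q^{-1}(q^2+q+1),\qquad 3q^{-1}(q+1)^2\ \text{ (twice)}.$$
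Once the leading coefficients are removed, the first is congruent to the second modulo $2$ and to the third modulo $3$.}
\end{example}

\section{Functions $a$ and $A$}

For $\chi\in\Irr(W)$, we denote by $a_\chi$ the lowest and by $A_\chi$ the highest exponent of $y$ occurring in $s_\chi(y)$. When $\cH=\cH_\phi$ and $W$ is exceptional, the following result is Theorem 6.1 of \cite{Ch1}.

\begin{theorem}\label{main}
Let $W$ be any complex reflection group. If $\chi,\psi\in\Irr(W)$ lie in the same Rouquier block of $\cH$, then
$$a_\chi=a_\psi\quad\text{and}\quad A_\chi=A_\psi.$$
\end{theorem}

\begin{proof}
By lemma \ref{linked}, we may assume that $\chi$ and $\psi$ are distinct and $\fP$-linked for a maximal ideal $\fP$ of $\cR$. By proposition \ref{congruence}, $\tilde s_\chi$ and $\tilde s_\psi$ have the same reduction modulo a prime ideal of $\Z_K$. Their highest and lowest coefficients are units, so this reduction changes neither their degrees nor their valuations.
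\end{proof}

We end with another consequence of theorem \ref{key}. Let $\eta$ be a root of unity. The \emph{defect} $d_\chi$ of $\chi$ at $\eta$ is the order of vanishing of $s_\chi(y)$ at $\eta$. The \emph{$\eta$-blocks} are the classes of the equivalence relation on $\Irr(W)$ generated by having a common composition factor after the specialization $y\mapsto\eta$. Chlouveraki and Jacon conjectured the statement below (\cite{CJ}, \S2.3), and proved it for most of the infinite series and in some exceptional cases.

\begin{corollary}
The defect at $\eta$ is constant on the $\eta$-blocks.
\end{corollary}

\begin{proof}
Let $\fq$ be the kernel of $y\mapsto\eta$, let $n$ be the order of $\eta$, and take $\ell$ as in theorem \ref{key}. Since $\eta^\ell=\eta$, the rational function $\omega_\chi(z_\ell)=s_\chi(y^\ell)/s_\chi(y)$ takes at $\eta$ the value $(\ell\eta^{\ell-1})^{d_\chi}=\ell^{d_\chi}$. The specialization of $z_\ell$ therefore acts by the scalar $\ell^{d_\chi}$ on every composition factor of the specialization of $\chi$. If $\chi$ and $\psi$ have such a factor in common, then $d_\chi=d_\psi$.
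\end{proof}

\section{Appendix}

We prove proposition \ref{galois}, using two standard properties of the \'etale fundamental group.
\begin{enumerate}
\item A morphism of connected Noetherian schemes induces a continuous homomorphism of their \'etale fundamental groups. Up to conjugation, this homomorphism is well defined and functorial (\cite{SGA}, Exp.\ V).
\item (Riemann's existence theorem.) The finite \'etale covers of a connected complex variety correspond to the finite topological covers of its space of complex points. In particular, its \'etale fundamental group is the profinite completion of the topological one (\cite{SGA}, Exp.\ XII, 5.1 and 5.2).
\end{enumerate}

Let $\delta\in K[V]^W$ be the $|W|$-th power of the product of linear forms defining the reflecting hyperplanes, and let
$$X:=\mathrm{Spec}\big(\C\otimes_KK[V]^W[\delta^{-1}]\big).$$
Then $X(\C)=\mathcal{M}/W$, so the \'etale fundamental group of $X$ is $\widehat B$. Choose a field automorphism $\sigma$ of $\C$ such that $\sigma(\zeta)=\zeta^\lambda$ for every root of unity $\zeta$. It fixes $K$, because $\lambda\equiv1\bmod|W|$. Hence $\sigma^{-1}\otimes\mathrm{id}$ defines an automorphism $\sigma_X$ of the scheme $X$. We take for $\gamma$ an automorphism of $\widehat B$ induced by $\sigma_X$.

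Let $\bs$ be a monodromy generator attached to $\cC$, and let $v,v'\in V$ be as in \eqref{loop}. For $I\in K[V]^W$, the polynomial $I(v+\tau v')\in K[\tau]$ is invariant under $\tau\mapsto\zeta_{e_\cC}\tau$. So it is a polynomial in $T:=\tau^{e_\cC}$, and it is non-zero for $I=\delta$. This defines a morphism
$$\iota:D:=\mathrm{Spec}\,\C((T))\longrightarrow X.$$
Let $\sigma_D$ be the automorphism of $D$ given by applying $\sigma^{-1}$ to the coefficients of Laurent series. Since the polynomials above have coefficients in $K$, we have $\sigma_X\circ\iota=\iota\circ\sigma_D$.

By Puiseux's theorem, the algebraic closure of $\C((T))$ is $\bigcup_m\C((T^{1/m}))$. The fundamental group of $D$ is the Galois group of this extension, and it is topologically generated by the element $g:T^{1/m}\mapsto\zeta_mT^{1/m}$. Letting $\sigma$ act on the coefficients of Puiseux series, we see that $\sigma_D$ transforms $g$ into
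$$\sigma g\sigma^{-1}=g^\lambda.$$

Pull back a finite \'etale cover of $X$ to a small punctured disc around $T=0$. Its sheets are given by convergent Puiseux series, and analytic continuation once around $T=0$ permutes them as $g$ does. The circle $|T|=\varepsilon^{e_\cC}$ maps to the loop defined by \eqref{loop}. Thus $\iota_*(g)$ and $\bs$ are conjugate in every finite quotient of $\widehat B$, and hence in $\widehat B$ by compactness. (The opposite convention for monodromy replaces $g$ by $g^{-1}$, which does not affect the argument.) Writing $\sim$ for conjugacy in $\widehat B$, we conclude that
$$\gamma(\bs)\sim\gamma(\iota_*(g))\sim\iota_*(g^\lambda)\sim\bs^\lambda.\eqno\square$$

\begin{thebibliography}{99}
\bibitem{BK} M.~Brou\'e, S.~Kim, \emph{Familles de caract\`eres des alg\`ebres de Hecke cyclotomiques}, Adv.\ Math.\ 172 (2002), 53--136.
\bibitem{BMM} M.~Brou\'e, G.~Malle, J.~Michel, \emph{Towards Spetses I}, Transform.\ Groups 4 (1999), 157--218.
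\bibitem{BMR} M.~Brou\'e, G.~Malle, R.~Rouquier, \emph{Complex reflection groups, braid groups, Hecke algebras}, J.\ reine angew.\ Math.\ 500 (1998), 127--190.
\bibitem{CGL} F.~Callegaro, G.~Gaiffi, P.~Lochak, \emph{Garside elements, inertia and Galois action on braid groups}, arXiv:1507.07208.
\bibitem{CCPP} E.~Chavli, M.~Chlouveraki, G.~Pfeiffer, K.~Psaromiligkos, \emph{The BMM symmetrising trace conjecture holds for all complex reflection groups}, arXiv:2611.21912.
\bibitem{Ch1} M.~Chlouveraki, \emph{Degree and valuation of the Schur elements of cyclotomic Hecke algebras}, J.\ Algebra 320 (2008), 3935--3949.
\bibitem{Ch2} M.~Chlouveraki, \emph{Rouquier blocks of the cyclotomic Ariki--Koike algebras}, Algebra Number Theory 2 (2008), 689--720.
\bibitem{Ch3} M.~Chlouveraki, \emph{Rouquier blocks of the cyclotomic Hecke algebras of $G(de,e,r)$}, Nagoya Math.\ J.\ 197 (2010), 175--212.
\bibitem{Ch4} M.~Chlouveraki, \emph{Blocks and families for cyclotomic Hecke algebras}, Lecture Notes in Math.\ 1981, Springer, 2009.
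\bibitem{CJ} M.~Chlouveraki, N.~Jacon, \emph{Defect in cyclotomic Hecke algebras}, arXiv:2105.08580.
\bibitem{EK} H.~Esnault, M.~Kerz, \emph{Local systems with quasi-unipotent monodromy at infinity are dense}, Israel J.\ Math.\ 257 (2023), 251--262.
\bibitem{Fr} M.~Fried, \emph{Fields of definition of function fields and Hurwitz families -- groups as Galois groups}, Comm.\ Algebra 5 (1977), 17--82.
\bibitem{GP} M.~Geck, G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.
\bibitem{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math.\ 224, Springer, 1971.
\bibitem{Gy} A.~Gyoja, \emph{Cells and modular representations of Hecke algebras}, Osaka J.\ Math.\ 33 (1996), 307--341.
\bibitem{Lu} G.~Lusztig, \emph{Characters of reductive groups over a finite field}, Ann.\ of Math.\ Studies 107, Princeton University Press, 1984.
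\bibitem{Ma} G.~Malle, \emph{On the rationality and fake degrees of characters of cyclotomic algebras}, J.\ Math.\ Sci.\ Univ.\ Tokyo 6 (1999), 647--677.
\bibitem{MaRo} G.~Malle, R.~Rouquier, \emph{Familles de caract\`eres de groupes de r\'eflexions complexes}, Represent.\ Theory 7 (2003), 610--640.
\bibitem{Mar} I.~Marin, \emph{Galois actions on complex braid groups}, arXiv:1202.5725.
\bibitem{Rou} R.~Rouquier, \emph{Familles et blocs d'alg\`ebres de Hecke}, C.\ R.\ Acad.\ Sci.\ Paris 329 (1999), 1037--1042.
\bibitem{ST} J.-P.~Serre, J.~Tate, \emph{Good reduction of abelian varieties}, Ann.\ of Math.\ 88 (1968), 492--517.
\end{thebibliography}

\end{document}
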